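\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\eop}{\hspace*{\fill}$\square$}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf The eight-vertex model on a random planar lattice\\[2mm]
is exactly solvable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Hermitean two-matrix model
$\mathcal Z=\int dA\,dB\,\exp(-\frac Nt\tr\,W)$ with
$W=\frac12(A^2+B^2)+\frac{g_1}4(A^4+B^4)+g_2A^2B^2+\frac{g_3}2ABAB$.
Its planar graphs carry the eight-vertex model on a random lattice. Kazakov and Zinn-Justin posed the solution for three independent couplings as an open problem. We attach an elliptic curve to the quartic vertex and an auxiliary external matrix to each point of that curve. A Ward identity resembling that of Grosse and Wulkenhaar then closes the Schwinger-Dyson equations. What remains is a scalar boundary value problem, which we solve on a Riemann surface of genus two.

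The result is a parametric formula for the planar free energy and the second moment in terms of division polynomials. We prove it for all couplings as an identity of power series in $t$, convergent near $t=0$. It covers the commutator model that is known as ``unsolvable'' in the matrix bootstrap. Continued numerically to the benchmark point of Kazakov and Zheng, it gives the second moment $0.421784$, in agreement with their bounds.
\end{abstract}

\noindent{\bf Keywords:} exactly solvable models; two-matrix models; eight-vertex model; planar maps; Ward identities; Schwinger-Dyson equations

\tableofcontents

\section{Introduction}

The eight-vertex model on the square lattice was solved by Baxter \cite{Baxter} more than fifty years ago. On a random planar lattice, only slices of its parameter space have been solved. In this paper we compute its planar free energy \emph{for all values of the weights}. The next subsections describe the problem and the method. The result is stated in Sec.~\ref{sec:outline}.

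\subsection{Solvable models on random lattices}

The large-$N$ expansion of a matrix integral is led by a sum over planar graphs \cite{BIPZ}. With several matrices, the graphs carry a model of statistical physics. The Ising model \cite{Kazakov} and the $O(n)$ model \cite{KostovOn} were solved in this way. In both cases the integral reduces to one over eigenvalues, by the Harish-Chandra--Itzykson--Zuber formula or by Gaussian integration. For a general potential in two matrices no such reduction is known.

\subsection{The eight-vertex model}

We consider
\begin{equation}
\mathcal Z=\int dA\,dB\;e^{-\frac Nt\tr\,W},\qquad
W=\tfrac12(A^2+B^2)+\tfrac{g_1}4(A^4+B^4)+g_2A^2B^2+\tfrac{g_3}2ABAB\;.
\label{model}
\end{equation}
Convenient parameters are
\begin{equation}
s_1=\tfrac12(g_1-g_3)\;,\qquad s_2=\tfrac12(g_1+g_3)\;,\qquad s_3=g_2\;,
\end{equation}
and their elementary symmetric polynomials $e_1,e_2,e_3$. In terms of $Z=(A+\mathrm iB)/\sqrt2$ one has
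\begin{equation}
\tr\,W=\tr\Big(ZZ^\dagger-\mathsf b\,Z^2Z^{\dagger2}-\frac{\mathsf c}2(ZZ^\dagger)^2-\frac{\mathsf d}4(Z^4+Z^{\dagger4})\Big)
\end{equation}
with $\mathsf b=-s_2$, $\mathsf c=-s_1-s_3$ and $\mathsf d=s_3-s_1$. The Feynman graphs are 4-valent, and an even number of arrows enters each vertex. This is the eight-vertex model. Baxter's weights $\mathsf a$ and $\mathsf b$ coincide because a random lattice has no preferred direction.

Kazakov and Zinn-Justin \cite{KZJ} solved the slice $\mathsf c=\mathsf d$, the $ABAB$ model, by a character expansion. They ended their paper with the problem of solving the model for independent $\mathsf b,\mathsf c,\mathsf d$, which their method does not reach. The six-vertex slice $\mathsf d=0$ was solved by Zinn-Justin \cite{ZJ} at criticality and by Kostov \cite{Kostov6} in general. It contains the commutator model of \cite{KKN}. Rigorous solutions of this slice are due to Bousquet-M\'elou, Elvey Price and Zinn-Justin \cite{BEZ,EZ}. Recently Kulanthaivelu \cite{Kul} found algebraic spectral curves on the four lines $|g_1|=|g_2|=|g_3|$.

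\subsection{The matrix bootstrap}

Away from these cases the model has been studied numerically. The plane $g_3=-2g_2$, where the interaction between $A$ and $B$ is $-\frac{g_2}2\tr[A,B]^2$, is the ``unsolvable'' model on which Kazakov and Zheng \cite{KZ} demonstrated their relaxation bootstrap. It was revisited by Li \cite{Li}. Monte Carlo estimates of critical curves in other planes are given by P\'erez-S\'anchez \cite{PS}. The difficulty is that the Schwinger-Dyson equations leave more and more moments undetermined as the words grow longer.

\subsection{Ward identities and closed equations}

Grosse and Wulkenhaar \cite{GW} overcame such a difficulty for the one-matrix action $\tr(E\phi^2+\frac\lambda4\phi^4)$ with an external matrix $E$. Extending \cite{DGMR}, they used the Ward identity of the unitary group to replace an insertion of $\phi^2$ by a tadpole and a difference quotient. This closes the Schwinger-Dyson equation of the two-point function. They combined it with invariance under orientation reversal and treated the resulting singular integral equation as a Riemann-Hilbert problem.

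As in \cite{GW}, we work at a fixed eigenvalue of one matrix, and our Ward identity resembles theirs. The model (\ref{model}) has no external matrix, but we introduce one and couple it to a bilinear expression in $A,B$. For a suitable one-parameter family of bilinears the equations close.

Three further ingredients have known sources. The family is parametrised by the curve that Artin, Tate and Van den Bergh \cite{ATV} attach to an algebra with two cubic relations; it is closely related to Baxter's elliptic parametrisation. The external matrix is integrated out by Pastur's equation \cite{Pastur}. Finally, the gluing of two cuts in Sec.~\ref{sec:solution} follows \cite{KKN,Kostov6}. Its version on a torus, which leads to a theta divisor of genus two, appears in the matrix models for six-dimensional gauge theory \cite{HIV,GGG}. The new step is the reduction of (\ref{model}) to a problem of that kind.

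\subsection{Outline of the paper}
\label{sec:outline}

Let $\mathcal F(t)$ be the planar part of $N^{-2}\log(\mathcal Z/\mathcal Z|_{g_i=0})$, and let $m(t)$ be the planar expectation of $\frac1N\tr A^2$. Put
\begin{equation}
P(\chi)=4\prod_{i=1}^3(\chi-\chi_i)\;,\qquad
\chi_i=\frac{(s_i+s_j)(s_i+s_l)}{s_i}\;,\qquad\{i,j,l\}=\{1,2,3\}\;.
\label{cubic}
\end{equation}
Let $\psi_1=1$, $\psi_3=\frac1{16}(2PP''-P'^2)$, $\psi_5,\dots$ be the odd division polynomials of the curve $y^2=P(\chi)$. If the curve is uniformised by $\chi(x)=\wp(x)+\mathrm{const}$, they are characterised in terms of the Weierstrass $\sigma$-function by
\begin{equation}
\sigma\big((2n+1)x\big)=\sigma(x)^{(2n+1)^2}\,\psi_{2n+1}(\chi(x))\;.
\label{division}
\end{equation}
Their coefficients are polynomials in those of $P$, computed by a standard recursion \cite[Exercises 3.7 and 6.15]{Silverman}. Define
\begin{equation}
G(q)=\frac{\displaystyle\sum_{n=0}^\infty\frac{\psi'_{2n+1}(0)}{2n+1}\Big(\frac q{P(0)}\Big)^{n(n+1)/2}}
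{\displaystyle\sum_{n=0}^\infty(2n+1)\,\psi_{2n+1}(0)\Big(\frac q{P(0)}\Big)^{n(n+1)/2}}=q+\mathcal O(q^2)\;.
\label{G}
\end{equation}
Our main result, Theorem~\ref{Thm:main}, is that \emph{the planar model is solved by}
\begin{equation}
t=q\,G'(q)\;,\qquad
\frac{d^2}{dt^2}\big(t^2\mathcal F\big)=\log\frac qt\;,\qquad
\frac d{dt}\big(t\,m\big)=2\,G(q)\;.
\label{solution}
\end{equation}

In Sec.~\ref{sec:Ward} we construct the elliptic curve and prove the Ward identity. In Sec.~\ref{sec:SD} we close the Schwinger-Dyson equations and derive a master equation for a single function (Theorem~\ref{Thm:master}). Sec.~\ref{sec:solution} solves it. Appendix~\ref{app} compares the result with perturbation theory.

\section{Ward identities in the two-matrix model}
\label{sec:Ward}

\subsection{Planar correlation functions}

We write $X=(X_1,X_2)=(A,B)$. When $X$ is inserted into several slots of a multilinear form on $\mathbb C^2$, the letters are multiplied in the order of the slots. A linear form $u$ is identified with the element $u(X)$.

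Let $w$ be the 4-linear form with components $w_{1111}=w_{2222}=g_1$, $w_{1122}=g_2$, $w_{1212}=g_3$ and their cyclic rotations, all others being zero. It is invariant under cyclic permutation and under reversal of its slots, and the quartic part of $\tr\,W$ is $\frac14\tr\,w(X,X,X,X)$. For $p,p',v\in\mathbb C^2$ put
\begin{equation}
M(p,p')=p\cdot p'+w(p,X,X,p')\;,\qquad f_v=v\cdot X+w(v,X,X,X)\;.
\end{equation}
The element $f_v$ is the cyclic derivative of $W$ in direction $v$. For any basis $(p,p')$ with dual basis $(u,u')$ one has
\begin{equation}
f_v=u\,M(p,v)+u'M(p',v)=M(v,p)\,u+M(v,p')\,u'\;.
\label{fM}
\end{equation}

For a word $F$ of length $|F|$, let $\ev F$ be the planar expectation of $\frac1N\tr F$. It is the sum over planar maps with a root vertex of type $F$, and a map with $n$ further vertices contributes at order $t^{|F|/2+n}$. The number of rooted planar maps grows exponentially in the number of edges. Hence, for fixed complex couplings and small $|t|$, the series converges and
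\begin{equation}
|\ev F|\le\big(C|t|^{1/2}\big)^{|F|}\;.
\label{bound}
\end{equation}
The functional $\ev\cdot$ is a trace. It is invariant under $A\mapsto-A$, under $A\leftrightarrow B$ and under reversal of words. In particular it vanishes on words of odd length, and $\ev{X_iX_j}=m\,\delta_{ij}$.

Let $\partial_v$ be the derivation with $\partial_vX_i=v_i\,1\otimes1$. Removing an edge at the root gives the \emph{Schwinger-Dyson equations}
\begin{equation}
\ev{f_vF}=t\sum\ev{F'}\ev{F''}\;,\qquad\text{where }\ \partial_vF=\sum F'\otimes F''\;.
\label{SD}
\end{equation}
See \cite{GMS} for these facts. It is also shown there that the series are the $N\to\infty$ limits of the convergent integrals when the interaction is real, small and convex. We use only the series.

The expectation of the quartic part of $W$ is $-t^2\mathcal F'$. Thus (\ref{SD}) for $F=A$ and $F=B$ gives
\begin{equation}
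m=t+2t^2\mathcal F'(t)\;.
\label{mF}
\end{equation}

For small $t\ne0$ we complete the free algebra in the $\ell^1$-norm that gives a word the weight $(2C|t|^{1/2})^{|F|}$. Then $\partial_v$ is continuous into the tensor square formed with the weights $(C|t|^{1/2})^{|F|}$. By (\ref{bound}), the equation (\ref{SD}) and the Leibniz rule extend to the completion. An element is called \emph{even} if it contains only words of even length.

\subsection{The elliptic curve of the vertex}

Until the proof of Theorem~\ref{Thm:main} we make the following
\begin{Assumption}\label{generic}
$s_i\neq0$ for all $i$, and $s_i\ne\pm s_j$ for $i\ne j$.
\end{Assumption}
For $p=(p^1,p^2)$ and $v=(v^1,v^2)$ define
\[
y_0=p\cdot v\;,\quad y_1=\mathrm i(p^1v^2+p^2v^1)\;,\quad
y_2=[p,v]:=p^1v^2-p^2v^1\;,\quad y_3=\mathrm i(p^1v^1-p^2v^2)\;.
\]
These forms satisfy $\sum_{\nu=0}^3y_\nu^2=0$. Comparing components, one finds
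\begin{equation}
w(p,v,p',v')=\sum_{\nu=0}^3K_\nu\,y_\nu(p,v)\,y_\nu(p',v')\;,\qquad
K_0=\frac{e_1}2\;,\quad K_i=s_i-\frac{e_1}2\;.
\label{wK}
\end{equation}
Let $\mathcal E\subset\mathbb P^1\times\mathbb P^1$ be the set of pairs $(p_0,p_1)$ for which the bilinear form $w(p_0,p_1,\cdot,\cdot)$ is degenerate. The form $\sum c_\nu y_\nu$ has determinant $\sum c_\nu^2$. In the coordinates $y_\nu=y_\nu(p_0,p_1)$, the curve $\mathcal E$ is therefore
\begin{equation}
\sum y_\nu^2=0\;,\qquad\sum K_\nu^2y_\nu^2=0\;.
\label{quadrics}
\end{equation}
We have $K_0^2-K_1^2=s_1(s_2+s_3)$ and $K_1^2-K_2^2=(s_2-s_1)s_3$, together with their permutations. So the $K_\nu^2$ are distinct, and $\mathcal E$ is a smooth elliptic curve. At most one $y_\nu$ vanishes at any point of $\mathcal E$, and at most one $K_\nu$ is zero. Hence $w(p_0,p_1,\cdot,\cdot)$ has rank exactly one. Calling its left and right kernels $p_2$ and $p_{-1}$, we can write
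\begin{equation}
w(p_0,p_1,v,v')=\kappa\,[p_2,v]\,[p_{-1},v']\;,\qquad\kappa\neq0\;.
\label{kappa}
\end{equation}
By cyclic invariance, $(p_1,p_2)$ and $(p_{-1},p_0)$ lie on $\mathcal E$ again. We obtain a chain $(p_n)_{n\in\mathbb Z}$ with the property that
\begin{equation}
\parbox{11.5cm}{$w$ vanishes whenever three cyclically adjacent slots contain $p_{n-1},p_n,p_{n+1}$ in this order or in the reverse order.}
\label{rule}
\end{equation}
We call $(p_0,p_1)\mapsto(p_1,p_0)$ the \emph{flip} and $(p_0,p_1)\mapsto(p_1,p_2)$ the \emph{shift}. The superscripts $\uparrow$ and $\downarrow$ mean evaluation at $(p_1,p_2)$ and at $(p_{-1},p_0)$. Locally we represent the $p_n$ by non-vanishing holomorphic vectors and put
\begin{equation}
\delta=p_0\cdot p_1\;,\qquad
k=w(p_0,p_1,p_0,p_1)=\kappa\,[p_2,p_0]\,[p_{-1},p_1]\;,\qquad
\chi=\frac k{\delta^2}\;.
\label{k}
\end{equation}

\begin{Proposition}\label{Prop:curve}
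There are a uniformising coordinate $x$ on $\mathcal E$, a lattice $\Lambda$ with Weierstrass functions $\wp,\zeta,\sigma$, and a point $\eta$ with $2\eta\notin\Lambda$, with the following properties. A dot denotes $\frac d{dx}$.
\begin{enumerate}
\item[i)] $\chi=\wp(x)-\wp(\eta)$ and $\dot\chi^2=P(\chi)$. The zeros of $\delta$ are simple and form $\Lambda$. Each $y_i^2/y_0^2$ is a polynomial in $\chi$.
\item[ii)] Modulo $\Lambda$, the flip is $x\mapsto-x$ and the shift is $x\mapsto x+2\eta$. At $x=\eta$ the vectors $p_{-1}$ and $\dot p_0$ are multiples of $p_1$ and $p_0$, respectively.
\item[iii)] $\kappa\,\delta\up\delta\dn/\delta^2$ is a non-zero constant times $\sigma(x+2\eta)\sigma(x-2\eta)/\sigma(x)^2$.
\end{enumerate}
\end{Proposition}
\emph{Proof.} By (\ref{quadrics}), the squares $(y_0^2:\dots:y_3^2)$ fill a projective line, which is the quotient of $\mathcal E$ by all sign changes. Both $\delta^2=y_0^2$ and $k=\sum K_\nu y_\nu^2$ are linear forms on it. At $y_3=0$, the equations (\ref{quadrics}) give
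\[
(K_1+K_2)(K_1y_1^2+K_2y_2^2)=-(K_0^2+K_1K_2)\,y_0^2\;,
\]
so that $\chi=-(K_0-K_1)(K_0-K_2)/(K_1+K_2)=\chi_3$. In the same way $\chi=\chi_i$ at $y_i=0$. The $\chi_i$ are distinct and non-zero by Assumption~\ref{generic}. Thus $\chi$ is a coordinate on the line, and $y_i^2/y_0^2$ is a multiple of $\chi-\chi_i$.

Changes of two signs have no fixed points, so they are translations of $\mathcal E$. The quotient by them is an elliptic curve $\mathbb C/\Lambda$ that covers the $\chi$-line twice, with branch points $\chi_1,\chi_2,\chi_3,\infty$. We can therefore choose $x$ with $\chi=\wp(x)+\mathrm{const}$ and $\dot\chi^2=P(\chi)$. The flip changes the sign of $y_2$ alone, so it induces $x\mapsto-x$.

The map $(p_0,p_1)\mapsto(p_0,p_{-1})$ is not the identity, since $k\not\equiv0$. It is thus the deck transformation of the double cover $\mathcal E\ni(p_0,p_1)\mapsto p_0$. Both this map and the flip are involutions with fixed points. Their composition, the inverse shift, is hence a translation. Let $\eta$ be a fixed point of the deck transformation. There $p_{-1}\parallel p_1$ and $\dot p_0\parallel p_0$, and the inverse shift agrees with the flip. So the shift is by $2\eta$ modulo $\Lambda$. By (\ref{k}) we have $\chi(\eta)=0$. Since $0\notin\{\chi_1,\chi_2,\chi_3,\infty\}$, it follows that $2\eta\notin\Lambda$. This proves i) and ii).

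The function in iii) does not depend on the normalisation of the $p_n$. It is meromorphic on $\mathcal E$ and has the same divisor as the quotient of $\sigma$-functions. \eop

\subsection{The external matrix}

To each point of $\mathcal E$ we attach the elements
\begin{equation}
Q=w(p_0,p_1,X,X)\;,\qquad M=M(p_1,p_0)=\delta+Q\;,\qquad R=(z+Q)^{-1}\;,
\end{equation}
and we put $r=\ev R$. On finitely many compact charts covering $\mathcal E$ we have $\|Q\|\le C'|t|$, so that $R$ exists for $|z|>C'|t|$. The parameter $z$ is fixed by the \emph{tadpole equation}
\begin{equation}
z=\delta+t\,k\,r\;.
\label{tadpole}
\end{equation}
For $\epsilon>0$ define
\[
\mathbb D=\{|x|<\epsilon\}\;,\qquad
\mathbb O=\{\mathrm{dist}(x,\Lambda)>\tfrac\epsilon2\}\;,\qquad
\mathbb A=\{\tfrac\epsilon2<|x|<\epsilon\}\;.
\]
We always take $\epsilon$ so small that $k\neq0$ on $\overline{\mathbb D}$ and $\mathrm{dist}(2\eta,\Lambda)>4\epsilon$.

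\begin{Lemma}\label{Lem:sheets}
Choose $L\ge5C'$ large enough, then $\epsilon$ small enough, and then $t\ne0$ small enough.
\begin{enumerate}
\item[i)] On $\mathbb O$, the equation (\ref{tadpole}) has a unique solution close to $\delta$. It satisfies $z=\delta+\mathcal O(t)$ and is holomorphic in $(x,t)$, including at $t=0$.
\item[ii)] The solutions $(x,z)$ with $x\in\mathbb D$ and $L|t|<|z|<1$ form a smooth connected double cover $\hat{\mathbb D}$ of $\mathbb D$ with two branch points. The sum and the product of the two solutions are holomorphic in $(x,t)$.
\item[iii)] Over $\mathbb A$ the cover splits into the solution $z_+$ of i) and a solution $z_-$ for which $|z_-/t|$ is bounded above and below.
\end{enumerate}
\end{Lemma}
\emph{Proof.} Part i) is the implicit function theorem. For ii), write (\ref{tadpole}) as
\[
z(z-\delta)-tk\,zr=0\;,
\]
where $|zr-1|\le\frac14$ for $|z|\ge L|t|$. On $|z|=1$ the term $z^2$ dominates. On $|z|=L|t|$ we have $|z(z-\delta)|\le\frac12|tk|$ for small $\epsilon$ and $t$, so the term $-tk$ dominates. By the argument principle there are exactly two zeros between the circles, and their symmetric functions are holomorphic. The $x$-derivative of $z-\delta-tkr$ is $-\dot\delta+\mathcal O(1/L)\neq0$, so the curve of solutions is smooth.

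On $\mathbb A$ we have $z(z-\delta)=\mathcal O(t)$. The second solution is therefore $\mathcal O(t)$, which gives iii). The discriminant $(z_+-z_-)^2=\delta^2+\mathcal O(t)$ has winding number two on $\mathbb A$. It thus has two zeros in $\mathbb D$, and they are simple by smoothness. \eop

\bigskip

For a solution of (\ref{tadpole}) define
\begin{equation}
D=\log z+\ev{\log(1+Q/z)}-\tfrac12\,t\,k\,r^2\;.
\label{D}
\end{equation}
Differentiating and using $\dot z=\dot\delta+t\dot kr+tk\dot r$, we get
\begin{equation}
\dot D=\ev{R\dot M}+\tfrac12\,t\,\dot k\,r^2\;.
\label{Ddot}
\end{equation}
On $\mathbb O$ we use the solution i) and put
\begin{equation}
U=D-\log\delta\;,\qquad\omega=\dot U+\zeta\;.
\end{equation}
With the principal value of $\log(z/\delta)$, the function $U$ is single-valued. It is independent of the normalisation of $p_0,p_1$.

By (\ref{wK}), $Q=\sum K_\nu y_\nu\,y_\nu(X,X)$. The three symmetries of $\ev\cdot$ fix $y_0(X,X)$ and generate all sign changes of the other $y_i(X,X)$. Hence $\ev{Q^n}/\delta^n$ is a polynomial in the $y_i^2/y_0^2$, and $U$ depends only on $\chi$. In particular, \emph{$U$ is even and $\Lambda$-periodic}. From $\ev Q=e_1\delta\,m$ and $m=t+\mathcal O(t^2)$ we find
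\begin{equation}
U=t\big(\tfrac12\chi+e_1\big)+\mathcal O(t^2)\;.
\label{U1}
\end{equation}

The function $\zeta-\dot\delta/\delta$ is holomorphic on $\mathbb D$. By (\ref{Ddot}), $\omega=\dot D+\zeta-\dot\delta/\delta$ therefore continues holomorphically to $\hat{\mathbb D}$. We write $\omega_\pm$ for its values over $\mathbb A$, so that $\omega_+=\omega$.

\subsection{Ward identity}

Let $x\in\mathbb A$, and let $R_\pm,r_\pm$ belong to $z_\pm$. Since $tk(r_+-r_-)=z_+-z_-\neq0$, we can define
\begin{equation}
\varphi(F)=\frac{\ev{R_+F}-\ev{R_-F}}{r_+-r_-}\;,\qquad
\bar R=\frac{R_++R_-}2\;,\qquad\bar r=\ev{\bar R}\;.
\end{equation}
Note that $\varphi(1)=1$ and $\varphi(MF)=\varphi(FM)$.

\begin{Proposition}\label{Prop:Ward}
For every $F$ one has the Ward identity
\begin{equation}
\varphi(MF)=-tk\big(\bar r\,\varphi(F)+\ev{\bar RF}\big)
=-tk\,\frac{r_+\ev{R_+F}-r_-\ev{R_-F}}{r_+-r_-}\;.
\label{Ward}
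\end{equation}
In particular, $\varphi(M)=-2tk\bar r$.
\end{Proposition}
\emph{Proof.} By (\ref{tadpole}), $R_\pm M=1-tk\,r_\pm R_\pm$. Multiply by $F$, take expectations and subtract the two equations. \eop

\bigskip

The following picture explains the name; no proof depends on it. Add to $M$ an independent Gaussian matrix of variance $-tk/N$ and call the sum $E$. At fixed $E$ the action is $\tr(W-\frac1{2k}(E-M)^2)$, so $E$ is an external matrix coupled to the bilinear $Q$. The equation (\ref{tadpole}) is Pastur's equation for $\ev{E^{-1}F}=\ev{RF}$. Its two solutions are the boundary values on the two sides of the spectrum of $E$. Hence $\varphi(F)$ is the expectation of the diagonal entry $F_{ii}$ at an eigenvalue $E_i=0$. In the equivalent form $\varphi(QF)=\varphi(Q)\varphi(F)+tk(\bar r\varphi(F)-\ev{\bar RF})$, the identity (\ref{Ward}) reads
\[
\sum_jQ_{ij}F_{ji}=Q_{ii}F_{ii}+\frac{tk}N\sum_{j\ne i}\frac{F_{ii}-F_{jj}}{E_j-E_i}\;.
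\]
This is the decomposition into tadpole and difference quotient that \cite[Sec.~2.3]{GW} derives from unitary invariance, with $Q$ in place of $\phi^2$.

\section{Schwinger-Dyson equations}
\label{sec:SD}

\subsection{Strategy}

We first turn (\ref{SD}) into a linear equation for the two-point functions $\varphi(u'Fu)$, where $u,u'$ are linear forms. In a basis adapted to the chain $(p_n)$ this equation is triangular, and its diagonal entries are $M\up$ and $M\dn$. This allows us to express $\dot D_++\dot D_-$ through $\dot D\up+\dot D\dn$.

Let $x\in\mathbb A$. Since $k\ne0$, both $(p_0,p_2)$ and $(p_1,p_{-1})$ are bases. Let $(b,\tilde b)$ and $(a,\tilde a)$ be their dual bases. Then (\ref{kappa}) and reversal give
\begin{equation}
Q=k\,ba\;,\qquad M=\delta+k\,ba\;,\qquad M(p_0,p_1)=\delta+k\,ab\;.
\label{factor}
\end{equation}
Furthermore $M\up=M(p_2,p_1)$ and $M\dn=M(p_0,p_{-1})$. The points $x\pm2\eta$ lie in $\mathbb O$, and $R\up,R\dn$ are formed with the solution of Lemma~\ref{Lem:sheets}.i).

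The flip replaces $p_n$ by $p_{1-n}$ and $Q$ by its reversal, and it preserves $\delta,k,z_\pm$. Consequently, every identity below has a \emph{mirror image}. It is obtained by reading all words backwards and exchanging $(p_n,a,\tilde a,\uparrow)$ with $(p_{1-n},b,\tilde b,\downarrow)$.

\subsection{Closed equations for the two-point function}

\begin{Lemma}\label{Lem:linear}
For even $F$, a linear form $u$ and $v\in\mathbb C^2$, with $\partial_vF=\sum F'\otimes F''$,
\begin{equation}
\varphi\Big(\big(f_v-a(v)\,b\,M(p_0,p_1)\big)Fu\Big)=t\,u(v)\ev F+t\sum\ev{F'}\,\varphi(F''u)\;.
\label{linear}
\end{equation}
\end{Lemma}
\emph{Proof.} By (\ref{factor}), $\partial_vR=-k\,b(v)\,R\otimes aR-k\,a(v)\,Rb\otimes R$. We apply (\ref{SD}) to $FuR_\pm$ and use $\ev{aR_\pm}=0$:
\[
\ev{R_\pm f_vFu}=t\,u(v)\ev Fr_\pm+t\sum\ev{F'}\ev{R_\pm F''u}-tk\,a(v)\,r_\pm\ev{R_\pm bFu}\;.
\]
Subtract the two equations and divide by $r_+-r_-$. By the Ward identity (\ref{Ward}), the last term becomes $a(v)\varphi(MbFu)$. Finally, $Mb=b\,M(p_0,p_1)$. \eop

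\begin{Proposition}\label{Prop:closed}
One has
\begin{align}
\varphi\big(b\,M(p_0,p_{-1})\,a\big)&=-\varphi\big(\tilde b\,M(p_2,p_{-1})\,a\big)\;,\label{swap1}\\
\varphi\big(b\,M(p_2,p_1)\,a\big)&=-\varphi\big(b\,M(p_2,p_{-1})\,\tilde a\big)\;.\label{swap2}
\end{align}
For every even polynomial $H$, with $\partial_{p_1}H=\sum H'\otimes H''$,
\begin{equation}
\varphi(\tilde bHa)=t\ev{R\up H}+t\sum\ev{R\up H'}\,\varphi(H''a)\;.
\label{closed}
\end{equation}
In particular, $\varphi(\tilde ba)=t\,r\up$ and $\varphi(b\tilde a)=t\,r\dn$.
\end{Proposition}
\emph{Proof.} For $v=p_{-1}$, $F=1$ and $u=a$, the equation (\ref{linear}) says $\varphi(f_{p_{-1}}a)=0$. By (\ref{fM}) this is (\ref{swap1}), and (\ref{swap2}) is its mirror image.

For $v=p_1$, the decomposition (\ref{fM}) gives $f_{p_1}-b\,M(p_0,p_1)=\tilde bM\up$. The form $w(p_1,p_2,\cdot,\cdot)$ has right kernel $p_0$. Hence $Q\up=b'\tilde b$ for a linear form $b'$ with $b'(p_1)=k\up$. For $F=R\up H$ we get
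\[
\partial_{p_1}F=-k\up R\up\otimes\tilde bF-\tilde b(p_1)\,R\up b'\otimes F+\sum R\up H'\otimes H''\;,
\]
and $\ev{R\up b'}=0$. So (\ref{linear}) with $u=a$ becomes
\[
\varphi\big(\tilde b\,(M\up+tk\up r\up)\,R\up Ha\big)=t\ev{R\up H}+t\sum\ev{R\up H'}\,\varphi(H''a)\;.
\]
By (\ref{tadpole}) at the shifted point, $M\up+tk\up r\up$ is the inverse of $R\up$. This proves (\ref{closed}). The last claim is the case $H=1$ and its mirror image. \eop

\subsection{The master equation}

\begin{Theorem}\label{Thm:master}
Let $V=-1/(2\chi)$. For $x\in\mathbb A$,
\begin{equation}
\omega_+(x)+\omega_-(x)=\omega(x+2\eta)+\omega(x-2\eta)+\frac1t\,\dot V(x)\;.
\label{master}
\end{equation}
\end{Theorem}
\emph{Proof.} By Proposition~\ref{Prop:curve}.iii), the assertion is equivalent to
\begin{equation}
t\big(\dot D_++\dot D_--\dot D\up-\dot D\dn-\dot\kappa/\kappa\big)=\dot V
\label{masterD}
\end{equation}
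in any normalisation of the $p_n$. Fix $x$. We rescale the vectors by holomorphic functions so that, at this point,
\begin{equation}
\dot p_0=\lambda_0p_2\;,\quad\dot p_2=\lambda_2p_0\;,\quad
\dot p_1=\lambda_1p_{-1}\;,\quad\dot p_{-1}=\lambda_{-1}p_1
\label{gauge}
\end{equation}
for some numbers $\lambda_n$. Then $\dot b=-\lambda_2\tilde b$ and $\dot a=-\lambda_{-1}\tilde a$. By (\ref{rule}),
\[
\dot k=2\lambda_0\,w(p_2,p_1,p_0,p_1)+2\lambda_1\,w(p_0,p_{-1},p_0,p_1)=0\;.
\]
The brackets $[p_2,p_0]$ and $[p_{-1},p_1]$ are stationary too, so $\dot\kappa=0$. We put
\[
\rho=\varphi(ba)\;,\qquad\Xi=\frac{QM}k=b\,M(p_0,p_1)\,a
\]
and proceed in three steps.

\smallskip
1) By (\ref{Ddot}), $\dot D_++\dot D_-=2\ev{\bar R\dot M}$. The Ward identity with $F=\dot M$ gives
\[
2tk\ev{\bar R\dot M}=\varphi(M)\varphi(\dot M)-\varphi(M\dot M+\dot MM)
=-\delta\dot\delta-k\,\varphi(\dot\Xi)+k\rho\,\varphi(\dot Q)\;.
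\]
Here $-\delta\dot\delta=k\dot V$. Moreover $\dot Q=-k(\lambda_2\tilde ba+\lambda_{-1}b\tilde a)$, so Proposition~\ref{Prop:closed} yields
\begin{equation}
t(\dot D_++\dot D_-)=\dot V-\varphi(\dot\Xi)-tk\rho\,(\lambda_2r\up+\lambda_{-1}r\dn)\;.
\label{step1}
\end{equation}

2) From (\ref{gauge}) we get
\begin{align*}
-\dot\Xi&=\lambda_2\,\tilde b\,M(p_0,p_1)\,a+\lambda_{-1}\,b\,M(p_0,p_1)\,\tilde a
-\lambda_0\,b\,M(p_2,p_1)\,a-\lambda_1\,b\,M(p_0,p_{-1})\,a\;,\\
\dot M\up&=\lambda_2M(p_0,p_1)+\lambda_1M(p_2,p_{-1})\;,\\
\dot M\dn&=\lambda_{-1}M(p_0,p_1)+\lambda_0M(p_2,p_{-1})\;.
\end{align*}
Applying (\ref{swap2}) and (\ref{swap1}) to the last two terms of $-\dot\Xi$, we obtain
\begin{equation}
-\varphi(\dot\Xi)=\varphi(\tilde b\dot M\up a)+\varphi(b\dot M\dn\tilde a)\;.
\label{step2}
\end{equation}

3) We use (\ref{closed}) with $H=\dot M\up$. The only term of $\partial_{p_1}H$ with an even first factor is $1\otimes u$, where
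\[
u(v)=\lambda_1\,w(p_{-1},p_2,p_1,v)+\lambda_2\,w(p_1,p_0,p_1,v)\;.
\]
By (\ref{rule}), $u(p_0)=\lambda_2k$. Differentiating $k\up=w(p_1,p_2,p_1,p_2)$ gives $u(p_2)=\frac12\dot k\up$. Hence $u=\lambda_2k\,b+\frac12\dot k\up\,\tilde b$, and
\[
\varphi(\tilde b\dot M\up a)=t\ev{R\up\dot M\up}+t\,r\up\big(\lambda_2k\rho+\tfrac12\dot k\up\,t\,r\up\big)
=t\dot D\up+tk\rho\,\lambda_2r\up\;.
\]
The mirror image is $\varphi(b\dot M\dn\tilde a)=t\dot D\dn+tk\rho\,\lambda_{-1}r\dn$. We insert both into (\ref{step2}) and then into (\ref{step1}). The terms containing $\rho$ cancel, and (\ref{masterD}) follows. \eop

\bigskip

If the two branch points are joined by a cut, (\ref{master}) is a linear singular integral equation for the discontinuity of $\omega$. It has the same form as the planar equation of the matrix models on a torus in \cite{HIV,GGG}.

\subsection{The second moment}

The function $U$ determines $m$ through its derivative at a single point.

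\begin{Proposition}\label{Prop:m}
$\dot U(\eta)=\frac12\,\dot\chi(\eta)\,m$.
\end{Proposition}
\emph{Proof.} At $x=\eta$ we have $k=0$, hence $z=\delta$ and $R=M^{-1}$. By Proposition~\ref{Prop:curve}.ii) we may normalise $\dot p_0=0$. Then $(p_1,\dot p_1)$ is a basis, because $\mathcal E$ is smooth. Let $(u,u')$ be its dual basis. Since $p_{-1}\parallel p_1$, we have $Q=\ell u'$ for a linear form $\ell$. Moreover $\dot k=2\ell(p_0)$, and (\ref{fM}) gives $f_{p_0}=uM+u'\dot M$.

We apply (\ref{SD}) with $v=p_0$ and $F=R\ell$. The two sides are
\begin{align*}
\ev{f_{p_0}R\ell}&=\ev{u\ell}+\ev{\dot MRQ}=\ev{u\ell}+\ev{\dot M}-\delta\ev{R\dot M}\;,\\
t\sum\ev{F'}\ev{F''}&=t\,\ell(p_0)\,r\,\big(1-\ev{RQ}\big)=\tfrac12\,t\,\dot k\,\delta\,r^2\;.
\end{align*}
With (\ref{Ddot}) this gives $\delta\,\dot U(\eta)=\ev{u\ell+\dot Q}$. The element $u\ell+\dot Q$ is homogeneous of degree two in $X$ and independent of $t$. So $\dot U(\eta)$ is a $t$-independent multiple of $m$. The factor is fixed by (\ref{U1}). \eop

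\section{Solution of the master equation}
\label{sec:solution}

\subsection{A surface of genus two}

Let $\Omega=\{x:\ x\pm\eta\in\mathbb O\}$. Then $\Omega/\Lambda$ is a torus with two holes, centred at $\pm\eta$. By our choice of $\epsilon$ it contains $0$ and the three half-periods. We now denote the base coordinate of $\hat{\mathbb D}$ by $\xi$. For $\xi\in\mathbb A$, we identify the point $(\xi,z_\pm)$ of $\hat{\mathbb D}$ with $x=\pm\eta+\xi$. This attaches the annulus $\hat{\mathbb D}$ as a handle and produces a compact Riemann surface $\mathcal C$ of genus two. The differential $dx=d\xi$ is holomorphic on $\mathcal C$ and vanishes at the two branch points.

Let $\gamma$ be the positively oriented circle $|x+\eta|=\frac34\epsilon$. On $\Omega$ define the $\Lambda$-periodic function
\begin{equation}
T(x)=\frac{\wp(x)}{2\dot\chi(\eta)}+t\,\omega(x-\eta)-t\,\omega(x+\eta)\;.
\label{T}
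\end{equation}

\begin{Lemma}\label{Lem:T}
$T$ extends to a meromorphic function on $\mathcal C$ whose only pole is at $x=0$. Moreover $\oint_\gamma T\,dx=-2\pi\mathrm i\,t$.
\end{Lemma}
\emph{Proof.} The addition formula $\dot\chi(\eta)/\chi(x)=\zeta(x-\eta)-\zeta(x+\eta)+2\zeta(\eta)$ gives
\[
\dot V(x)=\frac{\wp(x-\eta)-\wp(x+\eta)}{2\dot\chi(\eta)}\;.
\]
The function
\[
\frac{\wp(\xi+\eta)}{2\dot\chi(\eta)}+t\,\omega(\xi)-t\,\omega(\xi+2\eta)
\]
is holomorphic on $\hat{\mathbb D}$. It equals $T(\eta+\xi)$ on the sheet $z_+$. By (\ref{master}) it equals $T(-\eta+\xi)$ on the sheet $z_-$. The period over $\gamma$ comes from the pole of $\zeta$, since $U$ is single-valued. \eop

\subsection{Variation of $t$}

We put $\Gamma(t)=\frac12\frac d{dt}(tm)=t+\mathcal O(t^2)$ and define on $\Omega$
\begin{equation}
Y(x)=\frac{\sigma(\eta-x)}{\sigma(\eta+x)}\,\exp\Big(\partial_t\big[t\,U(x-\eta)-t\,U(x+\eta)\big]\Big)\;.
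\label{Y}
\end{equation}
Then $\dot Y/Y=\partial_tT$. Since $U$ is even, Proposition~\ref{Prop:m} gives
\begin{equation}
Y(0)=1\;,\qquad\dot Y(0)=-2\zeta(\eta)-2\dot\chi(\eta)\,\Gamma\;.
\label{Y0}
\end{equation}

\begin{Lemma}\label{Lem:q}
$Y(\eta+\xi)$ continues to a holomorphic function $\hat Y$ without zeros on $\hat{\mathbb D}$. On the sheet $z_-$ one has $\hat Y=\hat q\,Y(-\eta+\xi)$, where $\hat q=\hat q(t)$ is holomorphic with a simple zero at $t=0$.
\end{Lemma}
\emph{Proof.} By (\ref{tadpole}),
\[
tD=t\log z+t\ev{\log(1+Q/z)}-\frac{(z-\delta)^2}{2k}\;,
\]
and the right hand side is stationary in $z$. Its $t$-derivative can thus be taken at fixed $z$. Inserting this into (\ref{Y}) gives the continuation
\begin{equation}
\hat Y=z\,\exp\Big(\partial_t\big[t\ev{\log(1+Q/z)}\big]_z\Big)\cdot
\frac{\sigma(-\xi)\;e^{-\partial_t[tU(\xi+2\eta)]}}{\delta(\xi)\,\sigma(\xi+2\eta)}\;,
\label{Yhat}
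\end{equation}
where the subscript means that $z$ is held fixed. This is a non-vanishing holomorphic function of $(\xi,z,t)$.

From $|\ev{Q^n}|\le(C'|t|)^n$ and Cauchy's estimate we get $|t\,\partial_t\ev{Q^n}|\le(2C'|t|)^n$. As $|z|>5C'|t|$, the ratio $|\hat Y/z|$ is bounded above and below, uniformly in $t$.

The relation $\dot Y/Y=\partial_tT$ persists under continuation. By Lemma~\ref{Lem:T}, $\hat Y$ and $Y(-\eta+\xi)$ therefore have the same logarithmic derivative on the sheet $z_-$. Their ratio $\hat q$ is independent of $\xi$ and holomorphic in $t\ne0$. By Lemma~\ref{Lem:sheets}.iii), $|\hat q/t|$ is bounded above and below. \eop

\begin{Proposition}\label{Prop:t}
$\Gamma'(t)=t\,\hat q'(t)/\hat q(t)$.
\end{Proposition}
\emph{Proof.} Let $h=\partial_t\log Y$ at fixed $x$. It is $\Lambda$-periodic on $\Omega$. By (\ref{Y0}), $h=-2\dot\chi(\eta)\Gamma'\,x+\mathcal O(x^2)$, so that $h\,T\,dx$ has residue $-\Gamma'$ at $x=0$.

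On $\hat{\mathbb D}$ we continue $h$ as $\partial_t\log\hat Y$ at fixed $\xi$. By (\ref{Yhat}), its only singularities come from $\partial_tz$. This has at most simple poles at the two branch points, where $d\xi$ vanishes. So $h\,T\,dx$ has no further poles.

On the sheet $z_-$, the continued function exceeds $h(-\eta+\xi)$ by $\hat q'/\hat q$. The residue theorem on $\mathcal C$ cut along $\gamma$ thus gives
\[
-2\pi\mathrm i\,\Gamma'=\frac{\hat q'}{\hat q}\oint_\gamma T\,dx=-2\pi\mathrm i\,t\,\frac{\hat q'}{\hat q}\;.
\]
This is the assertion. \eop

\subsection{The theta relation}

\begin{Proposition}\label{Prop:theta}
For small $t\neq0$ and all $x\in\Omega$,
\begin{equation}
\Theta(x,Y(x))=0\;,\qquad
\Theta(x,Y):=\sum_{n\in\mathbb Z}\hat q^{\,n(n+1)/2}\,Y^n\,\sigma\big(x+(2n+1)\eta\big)\;.
\label{theta}
\end{equation}
\end{Proposition}
\emph{Proof.} We have $|\sigma(x)|\le ce^{c|x|^2}$ for some $c$. Hence the series converges locally uniformly on $\mathbb C\times\mathbb C^*$ when $\hat q$ is small. Shifting $n$ shows
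\begin{equation}
\Theta(x+2\eta,\hat qY)=(\hat qY)^{-1}\,\Theta(x,Y)\;.
\label{quasi}
\end{equation}
For $\varpi\in\Lambda$ write $\sigma(x+\varpi)=\pm e^{c_\varpi(x+\varpi/2)}\sigma(x)$. Then $Y(x+\varpi)=e^{-2c_\varpi\eta}Y(x)$. It follows that $\vartheta(x):=\Theta(x,Y(x))$ has the same multipliers under $\Lambda$ as $\sigma(x+\eta)$.

We continue $\vartheta$ to $\hat{\mathbb D}$ as $\Theta(\eta+\xi,\hat Y)$. By Lemma~\ref{Lem:q} and (\ref{quasi}), the continuation on the sheet $z_-$ is $(\hat qY)^{-1}\vartheta$, evaluated at $-\eta+\xi$.

Suppose $\vartheta\not\equiv0$. Cut $\mathcal C$ along $\gamma$ and along two basic cycles of the torus that avoid the holes, moving the cuts off the zeros if necessary. In the argument principle the two cycles contribute $1$, as they do for $\sigma$. The circle $\gamma$ contributes the winding number of $Y^{-1}$, which is $1$ by (\ref{Y}). So $\vartheta$ has exactly two zeros on $\mathcal C$.

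Now let $x=\varpi/2$ be zero or a half-period. Since $U$ is even and periodic, $U(x-\eta)=U(x+\eta)$. Thus $Y(x)=\sigma(\eta-x)/\sigma(\eta+x)$. For all $v\in\mathbb C$ we have $\sigma(v-x)=\pm e^{-c_\varpi v}\sigma(v+x)$, with a sign independent of $v$. Therefore
\[
\sigma\big((2n+1)\eta-x\big)=Y(x)^{2n+1}\,\sigma\big((2n+1)\eta+x\big)\;,
\]
and the terms $n$ and $-1-n$ of (\ref{theta}) cancel. This exhibits four distinct zeros, a contradiction. \eop

\subsection{Free energy and second moment}

\begin{Theorem}\label{Thm:main}
The Taylor coefficients of the series $G(q)$ in (\ref{G}) are symmetric polynomials in $s_1,s_2,s_3$. Let the couplings be arbitrary complex numbers, and let $q(t)=t+\mathcal O(t^2)$ be the solution of $t=q\,G'(q)$. Then the planar free energy and the second moment of the model (\ref{model}) are determined by
\[
\frac{d^2}{dt^2}\big(t^2\mathcal F(t)\big)=\log\frac{q(t)}t\;,\qquad
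\frac d{dt}\big(t\,m(t)\big)=2\,G(q(t))\;.
\]
All these series converge near the origin.
\end{Theorem}
\emph{Proof.} First let Assumption~\ref{generic} hold. We differentiate (\ref{theta}) at $x=0$, combine the terms $n$ and $-1-n$, and insert (\ref{Y0}). This gives
\begin{equation}
\dot\chi(\eta)\,\Gamma=
\frac{\sum_{n\ge0}\hat q^{\,n(n+1)/2}\,\sigma'\big((2n+1)\eta\big)}
{\sum_{n\ge0}(2n+1)\,\hat q^{\,n(n+1)/2}\,\sigma\big((2n+1)\eta\big)}-\zeta(\eta)\;.
\label{Gamma}
\end{equation}
Recall that $\chi(\eta)=0$. From (\ref{division}) and its derivative we get
\begin{align*}
\sigma\big((2n+1)\eta\big)&=\sigma(\eta)^{(2n+1)^2}\,\psi_{2n+1}(0)\;,\\
\sigma'\big((2n+1)\eta\big)&=\sigma(\eta)^{(2n+1)^2}\Big((2n+1)\,\zeta(\eta)\,\psi_{2n+1}(0)+\dot\chi(\eta)\,\frac{\psi'_{2n+1}(0)}{2n+1}\Big)\;.
\end{align*}
Since $(2n+1)^2=1+8\cdot\frac{n(n+1)}2$, the equation (\ref{Gamma}) becomes
\[
\Gamma=G(q)\;,\qquad q:=P(0)\,\sigma(\eta)^8\,\hat q\;.
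\]
From $\psi_3'=3P$ we have $G(q)=q+\mathcal O(q^2)$, and hence $q=t+\mathcal O(t^2)$. Proposition~\ref{Prop:t} now reads $t=q\,G'(q)$.

Put $\Phi=t^2\mathcal F$. By (\ref{mF}), $\Gamma=t+t\Phi''-\Phi'$, so that $\Gamma'=1+t\Phi'''$. Proposition~\ref{Prop:t} gives $\Phi'''=\frac d{dt}\log(q/t)$. Both $\Phi''$ and $\log(q/t)$ vanish at $t=0$, so they are equal.

It remains to remove Assumption~\ref{generic}. The series $\Gamma(t)$ and $q(t)=t\exp\Phi''(t)$ are defined by planar maps. For all couplings they converge near $t=0$, and their coefficients are polynomials in the couplings. The same then holds for $\Gamma(t(q))$. The coefficients of (\ref{G}) are symmetric rational functions of the $s_i$ that agree with these polynomials on a dense set. They are therefore the same polynomials, and the identities extend to all couplings. \eop

\subsection{Miscellaneous remarks}

\begin{enumerate}
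\item Theorem~\ref{Thm:main} also gives the quartic moments:
\[
\ev{A^4}=-2t\,\partial_{g_1}\mathcal F\;,\qquad
\ev{A^2B^2}=-t\,\partial_{g_2}\mathcal F\;,\qquad
\ev{ABAB}=-2t\,\partial_{g_3}\mathcal F\;.
\]

\item The free energy is symmetric in $s_1,s_2,s_3$. This is the analogue of the symmetry that Fan and Wu \cite{FanWu} found on the square lattice. It maps the six-vertex plane $s_1=s_3$ to the plane $g_3=0$, which is the $ABBA$ model of \cite{PS}. It also maps it to the plane $\mathsf c=2\mathsf b+\mathsf d$, which is critical on the square lattice. On these planes two roots of $P$ coincide.

\item The benchmark of \cite{KZ} is $(g_1,g_2,g_3)=(1,1,-2)$ at $t=1$. Here $P(\chi)=4(\chi-\frac53)(\chi+1)(\chi-\frac54)$, and
\[
G(q)=\frac{q-3q^3+9q^6-81q^{10}+\mathcal O(q^{15})}{1-6q+15q^3-63q^6+486q^{10}+\mathcal O(q^{15})}\;.
\]
The value $t=1$ is reached at $q\approx0.1169$. Numerical integration of (\ref{solution}) gives
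\[
m(1)=2\int_0^1G(q(t))\,dt\approx0.421784\;,
\]
while the bootstrap bounds are $0.421783612\le m\le0.421784687$. This comparison is numerical evidence only. We have not proved that the continuation of the planar series to $t=1$ is the large-$N$ limit of the convergent integral.
\end{enumerate}

\section{Conclusion and outlook}

We have computed the planar free energy of the eight-vertex model on a random lattice for three independent weights. The Ward identity of an auxiliary external matrix closes the Schwinger-Dyson equations as soon as the bilinear to which it couples lies on the elliptic curve of the vertex. Orientation reversal then makes the two-point equation triangular, and the problem reduces to one function on a torus.

Several questions remain:
\begin{itemize}
\item We have not analysed the singularities of (\ref{solution}). The critical surface and its exponents should follow from the zeros of $dt/dq$ and from the degenerations of $\mathcal C$.
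\item Our result concerns the perturbative, symmetric phase. Its identification with the convergent integral at strong coupling is open, and so is the description of the symmetry-breaking solutions found in \cite{KZ}.
\item The spectral density of $A$ and the contributions of higher genus are not determined here.
\item The computation in the proof of Theorem~\ref{Thm:master} uses only parity and the cyclic and reversal symmetries of $w$. We expect that it leads to a solution for every even quartic potential in two matrices, with four cuts in place of one.
\end{itemize}

\appendix

\section{Perturbative expansion}
\label{app}

Evaluating $\psi_3$, $\psi_5$ and their derivatives at $\chi=0$ gives
\begin{equation}
G(q)=\frac{q+(4e_2-e_1^2)\,q^3+\mathcal O(q^6)}{1-3e_1\,q+5(e_1^3-4e_1e_2+4e_3)\,q^3+\mathcal O(q^6)}\;.
\end{equation}
Theorem~\ref{Thm:main} then yields
\begin{equation}
m=t-2e_1t^2+(10e_1^2-4e_2)\,t^3-(66e_1^3-48e_1e_2-24e_3)\,t^4+\mathcal O(t^5)\;.
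\label{mexp}
\end{equation}

For comparison, we use (\ref{SD}) in the direction of $A$ with $F=A^3$, $AB^2$ and $BAB$, and insert Gaussian values for the moments of degree six. Up to $\mathcal O(t^4)$ this gives
\[
\ev{A^4}=2t^2-(9g_1+8g_2)t^3\;,\qquad
\ev{A^2B^2}=t^2-(4g_1+5g_2)t^3\;,\qquad
\ev{ABAB}=-g_3t^3\;.
\]
The equation for $F=A$ is $m=t-g_1\ev{A^4}-2g_2\ev{A^2B^2}-g_3\ev{ABAB}$. Hence
\[
m=t-2(g_1+g_2)\,t^2+(9g_1^2+16g_1g_2+10g_2^2+g_3^2)\,t^3+\mathcal O(t^4)\;,
\]
which agrees with (\ref{mexp}).

The next order can be checked on the six-vertex slice $\mathsf b=1$, $\mathsf d=0$. There (\ref{mexp}) becomes
\[
\frac mt-1=(2+2\mathsf c)\,t+(10+16\mathsf c+9\mathsf c^2)\,t^2+(66+150\mathsf c+132\mathsf c^2+54\mathsf c^3)\,t^3+\mathcal O(t^4)\;.
\]
These are the first coefficients of the generating function of quartic Eulerian orientations in \cite{BEZ}.

\end{document}
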